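# Manifolds covered by a torus: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demailly, Hwang and Peternell proved that a compact complex manifold which is a holomorphic image of a torus is Kähler and is, up to a finite étale cover, a product of projective spaces and a torus. Their proof builds on the Hwang–Mok classification of smooth images of abelian varieties. We prove the full theorem by one induction on dimension, without that classification. The only deep input is Mori's characterization of projective space.

## 1. Introduction

**Theorem** ([DHP, Theorem 1.1]). *Let $f:A\to X$ be a surjective holomorphic map from a complex torus onto a connected compact complex manifold. Then $f$ factors through a finite map $\bar f:A/A_0\to X$, where $A_0$ is a subtorus, and the following hold.*

1. *$X$ is Kähler.*
2. *There is a finite étale cover $\pi:X'=P\times B\to X$, where $P=\mathbb P^{n_1}\times\dots\times\mathbb P^{n_k}$ and $B=\operatorname{Alb}(X')$ is a torus. There are abelian varieties $A_j$, finite surjective maps $f_j:A_j\to\mathbb P^{n_j}$ for $1\le j\le k$, and an isogeny $\iota:A_1\times\dots\times A_k\times B\to A/A_0$ such that*
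$$\bar f\circ\iota=\pi\circ(f_1\times\dots\times f_k\times\mathrm{id}_B).$$
3. *$X$ is a $P$-bundle over an étale quotient $M$ of $B$, and its pull-back to $B$ is the trivial bundle $X'\to B$.*

In [DHP], part (2) is written for $f$ itself, and $f$ is replaced by $\bar f$ at the end of their §2. This replacement is necessary, as one sees by mapping a non-algebraic torus to a point. For arbitrary $f$, pulling $\iota$ back to $A$ gives an étale cover of $A$ on which $f$ lifts to $X'$.

### Previous work

Debarre [De] treated simple abelian varieties. Hwang and Mok [HM] proved that a projective manifold dominated by an abelian variety is a tower of projective bundles over an étale quotient of an abelian variety.

The proof in [DHP] is the only proof of the general theorem that I know. It quotes [HM] and then untwists the tower. It also uses:

- the Varouchas–Richberg argument for the Kähler property;
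- the results of Demailly, Peternell and Schneider on numerically flat bundles and on irregularity in fibrations;
- the Boucksom–Demailly–Păun–Peternell description of the pseudo-effective cone;
- Ueno's theorem on subvarieties of tori;
- the Kawamata–Nakayama semi-ampleness theorem.

When $f$ is Galois, Auffarth and Lucchini Arteche [AL] obtain more precise results using the classification of complex reflection groups.

### What is new

The contribution is the proof. It uses none of the results just listed, and it reproves the Hwang–Mok classification along the way.

We treat the linear maps $df_b^{-1}\circ df_a$, for $f(a)=f(b)$, as a substitute for a Galois group acting on the tangent space of $A$.

- By Stokes' theorem these maps are unitary on average. So the orthogonal complement of an invariant subspace is invariant (Lemma 1).
- A pair of complementary invariant subtori splits $f$ as a product, up to étale covers (Lemma 2).
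- Invariance can be tested on the reflections along the ramification divisor (Lemma 3). This gives such a pair unless $f$ is étale or $X$ is a projective space (Lemmas 4 and 5, and §5).

Induction then gives the product directly, so there is no tower to untwist. The Kähler property follows at the end.

### Borrowed ideas

Pulling rational curves back to $A$ and considering the subtori they generate goes back to [De] and [HM]. For Lagrangian fibrations, rigidity of subtori and local monodromy along the discriminant are used in [Hw] and [BS]. Lemma 1 imitates Maschke's theorem. Lemma 2 is an elementary relative of the splitting theorems for foliations in [Hö] and [DPPT]. The reduction to finite maps and the fixed point argument in §5 follow [DHP] and [AL]. All of these steps are proved below.

## 2. Notation and quoted results

Until §5, the map $f:A=V/\Lambda\to X$ is finite and surjective of degree $N$, and $n=\dim X$. In particular $f$ is open. We identify all tangent spaces of $A$ with $V$. A complex subspace of $V$ is *rational* if it is the tangent space of a subtorus. There are only countably many rational subspaces.

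Let $R$ be the ramification divisor, so that $\mathcal O(R)=f^*K_X^{-1}$. Put
$$D=f(R),\qquad X^\circ=X\setminus D,\qquad A^\circ=f^{-1}(X^\circ).$$
Then $A^\circ\to X^\circ$ is an $N$-sheeted covering. Over a small polydisc around a smooth point of $D$, the map $f$ is a disjoint union of maps
$$(z_1,\dots,z_n)\longmapsto(x_1,\dots,x_n)=(z_1^m,z_2,\dots,z_n),\qquad m\ge1.\tag{2.1}$$

Set
$$\Gamma=\{(a,b)\in A^\circ\times A^\circ: f(a)=f(b)\},\qquad g(a,b)=df_b^{-1}\circ df_a\in GL(V).$$

**Definition.** A vector or subspace $\tau$ of $V$ is *invariant* if $g(a,b)\tau=\tau$ for all $(a,b)\in\Gamma$. Equivalently, $df(\tau)$ is single-valued on $X^\circ$.

Besides basic complex geometry, we use the following four results.

**(S) Stokes' theorem** [GH, Ch. 0, §2]. Smooth forms on a complex manifold are integrable over a compact analytic subset of pure dimension, and exact forms have integral zero.

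**(T) Divisors on tori** [BL, Ch. 3]. The class of an effective divisor $E$ on $A$ is represented by a unique constant $(1,1)$-form $\theta_E$. This form is semipositive and takes integer values on $\Lambda\times\Lambda$. Its kernel is rational, and $E$ is stable under translation by the corresponding subtorus. We write $\theta=\theta_R$.

**(F) Free curves** [Ko, II.3]. Let $X$ be a projective manifold. A nonconstant map $c:\mathbb P^1\to X$ is *free* if $c^*T_X$ is a sum of line bundles of degree $\ge0$. Every rational curve through a very general point is free. The free maps form a disjoint union $H$ of smooth varieties, and the evaluation map $H\times\mathbb P^1\to X$ is smooth.

**(M) Mori's theorem** ([Mo]; for this form see [La, §4] or [Ko, V.3]). Let $X\not\cong\mathbb P^n$ be a Fano manifold of dimension $n$. Then through a very general point of $X$ there is a nonconstant map $c:\mathbb P^1\to X$ such that $c^*T_X$ is not ample.

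## 3. Invariant subspaces split the map

**Lemma 1.** *Let $h$ be a constant positive definite $(1,1)$-form on $A$ whose class lies in $f^*H^2(X,\mathbb R)$. If $W\subset V$ is invariant, then so is its $h$-orthogonal complement $W^\perp$.*

*Proof.* Choose $h$-orthonormal linear coordinates such that the first $r$ basis vectors span $W$. Put
$$e_j=\tfrac i2\,dz_j\wedge d\bar z_j,\qquad \hat e_k=\bigwedge_{j\ne k}e_j,\qquad \mu=e_1\wedge\dots\wedge e_n.$$
Let $p,q:A\times A\to A$ be the projections. Each restricts to an $N$-sheeted covering $\Gamma\to A^\circ$. The closure of $\Gamma$ is a compact analytic set of pure dimension $n$, so (S) applies to integrals over $\Gamma$.

On $\Gamma$ we have $q^*dz_j=\sum_k g_{jk}\,p^*dz_k$. Hence
$$m_{jk}:=\int_\Gamma|g_{jk}|^2\,p^*\mu=\int_\Gamma q^*e_j\wedge p^*\hat e_k .$$

Let $\alpha$ be either $\sum e_j=h$ or $\sum\hat e_k=h^{n-1}/(n-1)!$. By hypothesis $\alpha=f^*\beta+d\gamma$ for smooth forms $\beta$ and $\gamma$. On $\Gamma$ we therefore have $p^*\alpha-q^*\alpha=d(p^*\gamma-q^*\gamma)$. By (S), we may exchange $p^*\alpha$ and $q^*\alpha$ when integrating against a closed form. This gives
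$$\sum_j m_{jk}=\int_\Gamma p^*\mu=N\int_A\mu,\qquad \sum_k m_{jk}=\int_\Gamma q^*\mu=N\int_A\mu .$$

So the first $r$ rows of the matrix $(m_{jk})$ have the same total as its first $r$ columns. Cancelling the common block gives
$$\sum_{j\le r<k}m_{jk}=\sum_{k\le r<j}m_{jk}.$$
The right side vanishes because $W$ is invariant. Hence $g_{jk}\equiv0$ for $j\le r<k$, which says that $W^\perp$ is invariant. ∎

**Lemma 2.** *Suppose that $A=A_1\times A_2$ and that the tangent spaces $V_1,V_2$ of the factors are invariant. Then $f=\pi\circ(f_1\times f_2)$, where the $f_i:A_i\to X_i$ are finite surjective maps onto compact manifolds and $\pi:X_1\times X_2\to X$ is finite étale.*

*Proof.* **Step 1: the splitting descends to $X$.** Let $e$ be the projection onto $V_1$ along $V_2$. By invariance, $\varepsilon=df\circ e\circ df^{-1}$ is a well-defined projector of $T_{X^\circ}$.

Let $\xi$ be a local holomorphic 1-form on $X$. The form $\xi\circ\varepsilon$ is defined off $D$, and its pull-back $(f^*\xi)\circ e$ is holomorphic. Under (2.1), every Laurent term $x_1^{-l}dx_j$ with $l\ge1$ pulls back to a term with a pole. So $\xi\circ\varepsilon$ extends across the smooth points of $D$, and then across all of $D$ by Hartogs' theorem.

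Thus $\varepsilon$ extends to $X$, and $T_X=T_1\oplus T_2$ with $df(V_i)\subset T_i$. Both subbundles are integrable on $X^\circ$, hence everywhere. So $X$ has product charts, and in these charts $f$ is locally a product $\varphi_1\times\varphi_2$ of open maps.

It follows that $f$ maps each $A_1\times\{b\}$ onto an open and compact subset of a leaf of $T_1$. This subset is the whole leaf, which is therefore a compact submanifold. The same holds for $T_2$.

**Step 2: choice of a base point.** We claim that there is $o_2\in A_2$ such that, for all $a,a'\in A_1$,
$$f(a,o_2)=f(a',o_2)\ \Longrightarrow\ f(a,\cdot)=f(a',\cdot).\tag{3.1}$$

Cover the compact set $\{(a,a',b):f(a,b)=f(a',b)\}$ by finitely many products of three balls, on each of which its equations read
$$\varphi_1(a)=\varphi_1'(a'),\qquad \varphi_2(b)=\varphi_2'(b).$$
Choose $o_2$ outside those sets $\{\varphi_2=\varphi_2'\}$ for which $\varphi_2\not\equiv\varphi_2'$. There are finitely many such sets, and each is nowhere dense.

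If $f(a,o_2)=f(a',o_2)$, then $(a,a',o_2)$ lies in one of the products, and there $\varphi_2\equiv\varphi_2'$. So $f(a,b)=f(a',b)$ for $b$ near $o_2$, and hence for all $b$. This proves (3.1). Choose $o_1\in A_1$ symmetrically.

**Step 3: the product.** Put $f_1=f(\cdot,o_2)$ and $f_2=f(o_1,\cdot)$. Their images $X_1,X_2$ are the two leaves through $o=f(o_1,o_2)$. By Step 2, $f(a,b)$ depends only on $f_1(a)$ and $f_2(b)$. So $f=\pi\circ(f_1\times f_2)$ for some map $\pi$.

The map $\pi$ is continuous, and it is holomorphic off the branch locus of $f_1\times f_2$. Hence it is holomorphic. Its differential sends $T_{X_i}$ into $T_i$, so $\pi$ is also locally a product map.

The rank of $d\pi$ on $T_{X_1}$ at $(x_1,x_2)$ is therefore independent of $x_2$. It is maximal for $x_2=o$, because $\pi(\cdot,o)$ is the inclusion of $X_1$. The same argument applies to $T_{X_2}$. So $\pi$ is a local biholomorphism of compact manifolds. ∎

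## 4. Finding invariant subspaces

**In this section we assume that $f_*:\pi_1(A)\to\pi_1(X)$ is onto.**

Call $a\in R$ *ordinary* if $f(a)$ is a smooth point of $D$. The ordinary points of an irreducible component of $R$ form a connected dense open subset of it.

Near an ordinary point, $f$ is the quotient by the rotation
$$\sigma(z)=(e^{2\pi i/m}z_1,z_2,\dots,z_n)$$
in the coordinates (2.1). The germ of $\sigma$ does not depend on the coordinates. The reflection $r_a=d\sigma_a\in GL(V)$ is the identity on the tangent hyperplane $T_aR$ to the support of $R$, and $r_a-1$ has image $\ker df_a$. Hence, for a subspace $W\subset V$,
$$r_aW=W\quad\text{if}\quad W\subset T_aR\quad\text{or}\quad W\supset\ker df_a.\tag{4.1}$$

**Lemma 3.** *A vector or subspace $\tau$ of $V$ is invariant if both of the following hold.*

*(a) For some dense open $U\subset A$, the set $\{g(a,b)\tau:(a,b)\in\Gamma,\ a\in U\}$ is countable.*

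*(b) Every irreducible component of $R$ has an ordinary point $a$ with $r_a\tau=\tau$.*

*Proof.* Near an ordinary point we have $d\sigma_z=g(z,\sigma z)$ for $z\in A^\circ$. By (a), the holomorphic map $z\mapsto d\sigma_z\tau$ is constant. In particular, $r_a\tau$ is a locally constant function of the ordinary point $a$. By (b) it always equals $\tau$. So all the rotations $\sigma$ preserve the constant field $\tau$.

The germs of branches of $df(\tau)$ form a finite covering $Z\to X^\circ$, and $f|_{A^\circ}$ factors through a surjection $A^\circ\to Z$. We have just shown that this surjection is unchanged by the rotations. So $Z$ has trivial monodromy around each smooth point of $D$, and it extends to a connected covering of $X\setminus\operatorname{Sing}D$.

Since $X$ is smooth and $\operatorname{Sing}D$ has codimension at least 2, this covering extends to $X$. The map $A^\circ\to X$ lifts to it and is onto on fundamental groups. Hence the covering has one sheet, and $df(\tau)$ is single-valued. ∎

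**Lemma 4.** *Every vector $v\in\ker\theta$ is invariant.*

*Proof.* Let $S$ be the subtorus with tangent space $\ker\theta$. By (T), $R$ is stable under $S$. So $v\in T_aR$ at every ordinary point, which gives (b).

Since $[R]=f^*c_1(X)$, the divisor $f^*f_*R$ has class $N[R]$. Its support is $f^{-1}(D)$, so (T) shows that $A^\circ$ is also stable under $S$.

Given $(a,b)\in\Gamma$, consider the map
$$S\to X^\circ,\qquad t\mapsto f(a+N!\,t).$$
It sends every element of $\pi_1(S)$ to an $N!$-th power. So it lifts to the $N$-sheeted covering $A^\circ$, with $0\mapsto b$. Holomorphic maps of tori are affine, so the lift is $t\mapsto b+\phi(t)$ for a homomorphism $\phi:S\to A$.

Differentiating at $0$ gives $g(a,b)v=d\phi(v)/N!$. Since $\operatorname{Hom}(S,A)$ is countable, (a) holds, and Lemma 3 applies. ∎

**Lemma 5.** *If $X$ is Fano and $X\not\cong\mathbb P^n$, then there is an invariant rational subspace $W\ne0,V$.*

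*Proof.* Here $A$ and $X$ are projective. A *lift* of a map $c:\mathbb P^1\to X$ will mean a connected component $C$ of the curve
$$\{(t,a)\in\mathbb P^1\times A: c(t)=f(a)\}.$$
Every lift maps onto $\mathbb P^1$, because $f$ is finite and open.

Let $W_C\subset V$ be the span of the tangent directions of $C\to A$. It is rational, since it is the tangent space of the subtorus generated by the Jacobians of the normalized components of $C$. The image of $C$ lies in a coset of this subtorus.

With $H$ as in (F), put
$$\mathcal C=\{(c,t,a)\in H\times\mathbb P^1\times A:c(t)=f(a)\}.$$
By (F), the map $\mathcal C\to A$ is smooth, so $\mathcal C$ is smooth. The regular values of the proper map $\mathcal C\to H$ form a dense Zariski open set $H^\circ$. They are exactly the free maps $c$ transverse to $f$.

**Step 1: a formula for $W_C$.** Let $T^+_{c,t}\subset T_{c(t)}X$ be the common kernel at $t$ of the global sections of $c^*\Omega_X$. We claim that for $c\in H^\circ$ and every lift $C$ of $c$,
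$$W_C=df_a^{-1}(T^+_{c,t})\qquad\text{for all }(t,a)\in C.\tag{4.2}$$
The right side is a preimage, and $a\in R$ is allowed.

By transversality, $C$ is smooth, and its conormal sequence in $\mathbb P^1\times A$ is
$$0\to\Omega_X|_C\xrightarrow{(-dc^*,\,df^*)}\Omega_{\mathbb P^1}|_C\oplus(V^*\otimes\mathcal O_C)\to\Omega_C\to0,$$
where $|_C$ denotes pull-back.

The bundle $\Omega_{\mathbb P^1}|_C$ has negative degree, so it has no sections. The bundle $c^*\Omega_X$ is a sum of trivial and negative line bundles, so $H^0(C,\Omega_X|_C)=H^0(\mathbb P^1,c^*\Omega_X)$. Taking global sections, we see that $\xi\mapsto\xi\circ df$ identifies $H^0(c^*\Omega_X)$ with the kernel of $V^*\to H^0(\Omega_C)$. This kernel is the annihilator of $W_C$. Evaluating at $(t,a)$ gives (4.2).

**Step 2: choice of $W$.** By (M) and (F), there is $c_0\in H$ whose image is not contained in $D$ and such that $c_0^*T_X$ has a trivial summand. So $c_0^*\Omega_X$ has a nowhere vanishing section $\xi$.

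On each lift $C_0$ of $c_0$, the holomorphic map $(t,a)\mapsto\xi_t\circ df_a\in V^*$ is a constant $\eta$. We have $\eta\ne0$ because $C_0$ meets $\mathbb P^1\times A^\circ$. Also $\eta$ kills $W_{C_0}$, because $\xi\circ dc_0$ is a holomorphic 1-form on $\mathbb P^1$ and so vanishes. Hence $C_0$ maps to a point of $A/S$ for some subtorus $S\ne A$.

Choose disjoint neighbourhoods of the lifts of $c_0$ in $\mathbb P^1\times A$, each mapping into a coordinate ball of the corresponding quotient $A/S$. Take $c\in H^\circ$ close to $c_0$, and let $C$ be a lift of $c$. Then $C$ lies in one of these neighbourhoods. Being compact and connected, it also maps to a point of $A/S$.

So $W:=W_C\ne V$. Also $W\ne0$, because $c$ is nonconstant.

**Step 3: $W$ is invariant.** Let $Y$ be the connected component of $\mathcal C|_{H^\circ}$ containing $\{c\}\times C$. For each lift $C'$ in $Y$, the space $W_{C'}$ is the image of $H_1(C',\mathbb R)$ in $H_1(A,\mathbb R)=V$. Since $Y\to H^\circ$ is a proper submersion, this image is locally constant. So $W_{C'}=W$ for all these lifts.

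The image $U$ of the smooth morphism $Y\to A$ is Zariski open and dense. By (4.2), for each $a\in U$ there are $c'\in H^\circ$ and $t\in\mathbb P^1$ with
$$c'(t)=f(a),\qquad W=df_a^{-1}(T^+_{c',t}).\tag{4.3}$$
We check the two conditions of Lemma 3.

(a) Let $(a,b)\in\Gamma$ with $a\in U$. By (4.3), $g(a,b)W=df_b^{-1}(T^+_{c',t})$. This subspace is rational, by (4.2) applied to the lift of $c'$ through $(t,b)$. So only countably many subspaces occur.

(b) Let $E$ be an irreducible component of $R$. If $E$ meets $U$, then $U$ contains an ordinary point $a$ of $E$, and (4.3) gives $W\supset\ker df_a$.

If $E$ misses $U$, then it misses the image of $C$, so $\int_C\theta_E=0$. Since $\theta_E\ge0$, we get $W\subset\ker\theta_E$. By (T), $W\subset T_aR$ at every ordinary point $a$ of $E$.

In both cases $r_aW=W$ by (4.1). ∎

## 5. Proof of the theorem

### Reduction to a finite map

Let $A_0$ be the identity component of the analytic subgroup $\{t\in A:f(\cdot+t)=f\}$. Let $F$ be a connected component of a fibre of $f$. For small $a$, the map $f$ sends the compact connected analytic set $F+a$ into a coordinate ball, hence to a point.

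So for $y,y'\in F$ we have $f(y+a)=f(y'+a)$ for small $a$, and therefore for all $a$. Thus $F$ lies in a coset of $A_0$, and $\bar f:A/A_0\to X$ is finite. From now on we assume that $f$ is finite.

### Part (2)

It suffices to construct $\iota$, $\pi$ and the $f_j$ with the $A_j$ complex tori. Indeed, a torus that is finite over $\mathbb P^{n_j}$ is projective, and $\operatorname{Alb}(P\times B)=B$.

The assertion is trivial if $f$ is étale or $X\cong\mathbb P^n$. We use induction on $n$.

Lift $f$ to the covering of $X$ corresponding to $f_*\pi_1(A)$. The lift is open and has compact image, so it is onto and the covering is finite. Replacing $X$ by this covering, we may assume that $f_*$ is onto, so that §4 applies.

Define
$$s:X\to A,\qquad s(x)=\sum_{a\in f^{-1}(x)}a,$$
where points are counted with multiplicity. This map is continuous, and it is holomorphic on $X^\circ$, so it is holomorphic. Hence $s\circ f$ is affine. Its linear part $u\in\operatorname{End}(V)$ preserves $\Lambda$, and
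$$u=ds_{f(a)}\circ df_a=\sum_{b\,:\,(a,b)\in\Gamma}g(a,b)\qquad(a\in A^\circ).$$

The first expression shows that the rational subspace $\ker u$ is invariant. The second, together with Lemma 4, shows that $u$ is multiplication by $N$ on $\ker\theta$. So for any constant Kähler form $\omega$ on $A$, the form
$$h=\theta+u^*\omega$$
is positive definite. Its class is $f^*(c_1(X)+s^*[\omega])$, so Lemma 1 applies to it.

There are three cases.

- If $\ker u=0$, then $df$ is injective everywhere. So $f$ is étale and we are done.
- If $\ker u\ne0,V$, put $W=\ker u$.
- If $u=0$, then $\theta=h>0$, so $f^*K_X^{-1}$ is ample. Ampleness descends under finite surjective maps of compact manifolds (take norms of sections), so $X$ is Fano. Either $X\cong\mathbb P^n$ and we are done, or we take $W$ from Lemma 5.

In the remaining cases, $W\ne0,V$ is an invariant rational subspace contained in $\ker u$. Its $h$-orthogonal complement is therefore
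$$W^\perp=\{v\in V:\theta(v,W)=0\}.$$
This subspace is rational because $\theta$ is integral, and it is invariant by Lemma 1.

Let $S$ and $S'$ be the subtori with tangent spaces $W$ and $W^\perp$. Compose $f$ with the addition isogeny $S\times S'\to A$. This does not change the set of maps $g(a,b)$. By Lemma 2, the composite is a product of two finite maps from tori of smaller dimension, followed by a finite étale map. Applying the induction hypothesis to both factors, and taking for $B$ the product of their two torus factors, proves (2).

### Parts (1) and (3)

Since $P$ is simply connected, the Galois closure of $\pi$ has the form $P\times B'$ for an isogeny $B'\to B$. Replacing $B$ by $B'$ preserves (2). So we may assume that $X=(P\times B)/G$ for a finite group $G$ acting freely.

Averaging a Kähler form on $P\times B$ over $G$ gives a Kähler form on $X$. This proves (1).

Every holomorphic map $P\to B$ is constant, so the action of $G$ descends to $B$. Suppose that $\gamma\in G$ fixes $b\in B$. Then $\gamma$ acts on $P\times\{b\}$. It has a fixed point there by the holomorphic Lefschetz formula, since $H^i(P,\mathcal O_P)=0$ for $i>0$. Hence $\gamma=1$.

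So $G$ acts freely on $B$, and $M=B/G$ is an étale quotient of $B$. The map $X=(P\times B)/G\to M$ is then a locally trivial $P$-bundle whose pull-back to $B$ is $P\times B$. This proves (3). ∎

## References

[AL] R. Auffarth, G. Lucchini Arteche, *Smooth quotients of complex tori by finite groups* (with an appendix by S. Griffeth), arXiv:1912.05327.

[BL] C. Birkenhake, H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.

[BS] B. Bakker, C. Schnell, *A Hodge-theoretic proof of Hwang's theorem on base manifolds of Lagrangian fibrations*, arXiv:2311.08977.

[De] O. Debarre, *Images lisses d'une variété abélienne simple*, C. R. Acad. Sci. Paris **309** (1989), 119–122.

[DHP] J.-P. Demailly, J.-M. Hwang, T. Peternell, *Compact manifolds covered by a torus*, J. Geom. Anal. **18** (2008), 324–340; arXiv:0707.0581.

[DPPT] S. Druel, J. V. Pereira, B. Pym, F. Touzet, *A global Weinstein splitting theorem for holomorphic Poisson manifolds*, arXiv:2102.12641.

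[GH] P. Griffiths, J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[HM] J.-M. Hwang, N. Mok, *Projective manifolds dominated by abelian varieties*, Math. Z. **238** (2001), 89–100.

[Hö] A. Höring, *The structure of uniruled manifolds with split tangent bundle*, arXiv:math/0612635.

[Hw] J.-M. Hwang, *Base manifolds for fibrations of projective irreducible symplectic manifolds*, Invent. Math. **174** (2008), 625–644; arXiv:0711.3224.

[Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[La] R. Lazarsfeld, *Some applications of the theory of positive vector bundles*, Lecture Notes in Math. **1092**, Springer, 1984, 29–61.

[Mo] S. Mori, *Projective manifolds with ample tangent bundles*, Ann. of Math. **110** (1979), 593–606.
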